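\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\BB}{\mathbb B}
\newcommand{\BF}{\mathbb F}
\newcommand{\BS}{\mathbb S}
\newcommand{\CR}{\mathcal R}
\newcommand{\CE}{\mathcal E}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stability of phase mixtures]{$L_1$ approach to the stability of phase mixtures in nonlinear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
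We justify the energy criterion of stability for frame-indifferent Kelvin--Voigt viscoelasticity, in any dimension and without higher gradients. The equilibria may contain infinitely many phase boundaries: the deformation gradient is only bounded and measurable across a family of layers, and H\"older continuous along them. A coercive second variation implies exponential stability, and a negative direction implies instability. For a real analytic stored energy, and under G{\aa}rding's inequality, an equilibrium is stable if and only if it is a weak local minimizer. In particular, Pego's one-dimensional stability theorem extends to twinned laminates, uniformly in the arrangement of the twins. Two examples show that the criterion fails for perturbations which are only small in $C^1$, and for layers which cross. The proof rests on an $L_1$ in time maximal regularity theorem which requires no smoothness across the layers.
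\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge1$, $N<p<\infty$, $p\ge2$ and $0<\alpha<1-N/p$. We study which equilibria of a viscoelastic body are dynamically stable, when the deformation gradient may jump across arbitrarily many layers. The reference domain $\Omega$ is a bounded $C^2$ domain in $\R^N$ or the slab $\T^{N-1}\times(0,1)$, where $\T=\R/2\mathbb Z$. The components of $\pd\Omega$ are divided into a clamped part $\Gamma_0\neq\emptyset$ and a loaded part $\Gamma_1$. The deformation $y$ obeys
\begin{equation}\label{eq:1}\left\{\begin{aligned}
\pd_t^2y-\dv\bigl(W'(\nabla y)+\BB(\nabla y)\nabla\pd_ty\bigr)&=f_0&\quad&\text{in $\Omega\times(0,\infty)$},\\
y&=y_*&&\text{on $\Gamma_0\times(0,\infty)$},\\
\bigl(W'(\nabla y)+\BB(\nabla y)\nabla\pd_ty\bigr)\mathbf n&=g_0&&\text{on $\Gamma_1\times(0,\infty)$},\\
(y,\pd_ty)|_{t=0}&=(y_*+u_0,u_1)&&\text{in $\Omega$}.
\end{aligned}\right.\end{equation}
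Here, $\mathbf n$ is the outer normal, and $f_0,g_0\in L_2$ are independent of time. The stored energy $W$ and the symmetric viscosity tensor $\BB$ are $C^\infty$ functions on $GL_+=\{F\in\R^{N\times N}\mid\det F>0\}$. No convexity is imposed on $W$. For $\BB$ we assume
\begin{equation}\label{visc}
\BB(F)G:G\ge c(F)\,|F^\top G+G^\top F|^2
\end{equation}
with a positive continuous function $c$. This is the form of positivity that frame indifference allows.

The map $y_*$ is an \emph{equilibrium}, that is, a bi-Lipschitz map with $F_*:=\nabla y_*\in GL_+$ a.e.\ which is a critical point of
$$I(y)=\int_\Omega\bigl(W(\nabla y)-f_0\cdot y\bigr)\dd x-\int_{\Gamma_1}g_0\cdot y\dd S .$$
In the slab, $F_*$ and $y-y_*$ are periodic, and we integrate over one cell. Set
$$V=\{v\in W^1_2(\Omega)^N\mid v|_{\Gamma_0}=0\},\qquad \|v\|_V=\|\nabla v\|_{L_2}.$$
The second variation is $a_*(v)=\int_\Omega W''(F_*)\nabla v:\nabla v\dd x$. We call $y_*$ a \emph{weak local minimizer} if $I(y_*+v)\ge I(y_*)$ for all $v\in V$ with $\|\nabla v\|_{L_\infty}$ small, and a \emph{strict} one if equality forces $v=0$. G{\aa}rding's inequality is the condition that, for some $c>0$ and $\kappa\ge0$,
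\begin{equation}\label{garding}
a_*(v)+\kappa\|v\|_{L_2}^2\ge c\|v\|_V^2\qquad(v\in V).
\end{equation}

To describe the layers, write $x=(x',x_N)$ and $Q_r=(-r,r)^N$. Fix finitely many $C^2$ diffeomorphisms $\phi_k$, defined near $\overline{Q_2}$, such that the sets $\phi_k(Q_1)$ cover $\overline\Omega$ and each $D_k=Q_2\cap\phi_k^{-1}(\Omega)$ equals $Q_2$ or $Q_2\cap\{x_N>0\}$. For a function $g$ on a box $D$ put
$$[g]'_D=\sup_{h\in\R^{N-1}\setminus\{0\}}|h|^{-\alpha}\|g(\cdot+(h,0))-g\|_{L_\infty(D\cap(D-(h,0)))},$$
and put $[g]'_D=0$ if $N=1$. Let $X$ be the Banach algebra of functions on $\Omega$ with finite norm
$$\|g\|_X=\|g\|_{L_\infty}+[g]_X,\qquad [g]_X=\max_k\,[g\circ\phi_k]'_{D_k}.$$
We call $y_*$ \emph{layered} if $F_*\in X$. With suitable charts, this includes equilibria of class $C^{1,\alpha}$, piecewise $C^{1,\alpha}$ equilibria with finitely many disjoint closed $C^2$ interfaces in $\Omega$, and all equilibria in the slab for which $F_*$ is a measurable function of $x_N$.

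The displacement $u=y-y_*$ and the data $z=(u_0,u_1)$ are measured in
$$Y=\{v\in V\mid \|v\|_Y:=\|\nabla v\|_X<\infty\},\qquad Z=Y\times L_p(\Omega)^N .$$
We call $y_*$ \emph{stable} if for every $\eps>0$ there is a $\delta>0$ such that, whenever $\|z\|_Z<\delta$, problem \eqref{eq:1} has a global solution with $\sup_{t\geq 0}\|u(t)\|_Y<\eps$. Otherwise $y_*$ is \emph{unstable}. The class of solutions and their uniqueness are discussed in Subsect.~\ref{sec:reform}. We can now state the criterion.

\begin{thm}\label{thm:main}
Let $y_*$ be a layered equilibrium.
\begin{enumerate}
\item If \eqref{garding} holds with $\kappa=0$, then $y_*$ is stable. Moreover, there are $\delta,\gamma,C>0$ such that $\|u(t)\|_Y\le Ce^{-\gamma t}\|z\|_Z$ whenever $\|z\|_Z<\delta$.
\item If $a_*(v)<0$ for some $v\in V$, then $y_*$ is unstable.
\item If \eqref{garding} holds and $y_*$ is a strict weak local minimizer, then $y_*$ is stable.
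\item Assume that \eqref{garding} holds and that $W$ is real analytic near the essential range of $F_*$. Then $y_*$ is stable if and only if it is a weak local minimizer.

If it is one, then for small data
$$\int_0^\infty\|\pd_tu\|_Y\dd t<\infty,$$
and $u(t)$ converges in $Y$ to some $u_\infty$ such that $y_*+u_\infty$ is a critical point of $I$ with the same energy as $y_*$.

If it is not, then there are $\eps_*>0$ and data $(u_0,0)$, arbitrarily small in $Z$, for which $\|u(t)\|_{L_2}>\eps_*$ at some time.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:twin}
Let $\Omega$ be the slab, with charts that preserve the planes $x_N=\mathrm{const}$, and let $f_0=g_0=0$. Suppose that $F_1,F_2\in GL_+$ satisfy $F_2-F_1=\mathbf a\otimes e_N$ and
$$W'(F_i)=0,\qquad W''(F_i)G:G\ge c|F_i^\top G+G^\top F_i|^2\qquad(i=1,2)$$
with $c>0$. Then, for every measurable set $S\subset(0,1)$, the laminate
$$y_*(x)=F_1x+|S\cap(0,x_N)|\,\mathbf a$$
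satisfies the conclusion of Theorem \ref{thm:main} {\rm(1)}, with $\delta$, $\gamma$ and $C$ independent of $S$.
\end{cor}

When $N=1$, the norm of $Y$ is the Lipschitz norm and every equilibrium is layered. The next theorem shows that for $N=3$ we can drop neither the tangential regularity of the perturbation nor the layered structure of the equilibrium.

\begin{thm}\label{thm:sharp}
Let $N=3$, let $\Omega$ be the slab, and let $\Gamma_1=\emptyset$ and $f_0=0$. Each of the following occurs for some smooth frame-indifferent $W\ge0$ and $\BB$ satisfying \eqref{visc}, and for an equilibrium with $W(F_*)=0$ satisfying \eqref{garding} with $\kappa=0$.
\begin{enumerate}
\item $y_*(x)=x$, and there is a sequence of smooth solutions with $u_1=0$, $\|\nabla u_0\|_{L_\infty}\to0$ and $\|\nabla u(1)\|_{L_\infty}\to\infty$.
\item $F_*$ takes four values on a checkerboard. There is a bounded $v_1$ such that, for every $\eps\ne0$, the data $(0,\eps v_1)$ generate a global weak solution of finite energy with $\nabla u\notin L_\infty(\Omega\times(0,\infty))$.
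\end{enumerate}
\end{thm}

\begin{remark}
Corollary \ref{cor:twin} allows $W(F_1)\ne W(F_2)$, so a stable mixture may contain a metastable phase. If $F_*$ is continuous and $\Gamma_1=\emptyset$, then \eqref{garding} is equivalent to strong ellipticity. Theorem \ref{thm:main} leaves two borderline cases undecided. In the first, $a_*\ge0$ but \eqref{garding} fails. In the second, $W$ is not analytic, $a_*\geq0$ is degenerate, and $y_*$ is not a strict minimizer. Layers that meet $\pd\Omega$ transversally are not covered.
\end{remark}

Finding criteria for the dynamic stability and instability of equilibria is one of the open problems in J.~M.~Ball's list \cite{Ball}. Two earlier results are closest to ours. M.~Potier-Ferry \cite{PF} proved that a smooth equilibrium of a clamped viscoelastic body with coercive second variation is exponentially stable in $W^2_p$. R.~L.~Pego \cite{Pego} proved that equilibria with discontinuous strain can be stable, and characterized the stable ones, when $N=1$. The first result excludes phase boundaries. The second uses a one-dimensional transformation to a degenerate reaction-diffusion system. Theorem \ref{thm:main} treats discontinuous equilibria in every dimension. As far as we know, its assertions (3) and (4), which allow a degenerate second variation, have not been proved for \eqref{eq:1} with $N\ge2$ even when $y_*$ is smooth.

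\subsection{Problem Reformulation}\label{sec:reform}
We first note that the viscosity is coercive, although $F_*$ is discontinuous:
\begin{equation}\label{korn}
\|v\|_V\le C\|F_*^\top\nabla v+\nabla v^\top F_*\|_{L_2}\qquad(v\in V).
\end{equation}
Indeed, with $\tilde v=v\circ y_*^{-1}$, the matrix on the right is $F_*^\top(\nabla\tilde v+\nabla\tilde v^\top)F_*$. The image under $y_*$ of $\Omega$, or of a period cell, is a John domain. On such a domain Korn's inequality
$$\|\nabla\tilde v\|_{L_2}\le C(\|\nabla\tilde v+\nabla\tilde v^\top\|_{L_2}+\|\tilde v\|_{L_2})$$
holds \cite{ADM}. An infinitesimal rigid motion that vanishes on the $(N-1)$-dimensional set $y_*(\Gamma_0)$ is zero. Hence the compactness of $V\subset L_2$ removes the last term.

By \eqref{visc} and \eqref{korn}, we can fix $\eps_0>0$ such that, if $\|\nabla u\|_{L_\infty}\le\eps_0$, then $F_*+\nabla u$ stays in a compact subset of $GL_+$ and
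\begin{equation}\label{coercive}
\int_\Omega\BB(F_*+\nabla u)\nabla v:\nabla v\dd x\ge c\|v\|_V^2\qquad(v\in V).
\end{equation}
From now on $-\dv S$ means the functional $\varphi\mapsto\int_\Omega S:\nabla\bar\varphi\dd x$ on $V$, which encodes the condition on $\Gamma_1$. Subtracting the equation of $y_*$ turns \eqref{eq:1} into
\begin{equation}\label{eq:2}\left\{\begin{aligned}
&\pd_t^2u-\dv\bigl(W'(F_*+\nabla u)-W'(F_*)+\BB(F_*+\nabla u)\nabla\pd_tu\bigr)=0,\\
&(u,\pd_tu)|_{t=0}=z .
\end{aligned}\right.\end{equation}
Except in Theorem \ref{thm:sharp}, a \emph{solution} of \eqref{eq:2} on $[0,T]$ is required to satisfy
$$u\in W^1_2((0,T),V)\cap W^2_2((0,T),V'),\qquad \sup_t\|\nabla u(t)\|_{L_\infty}\le\eps_0.$$
Put $E(u)=I(y_*+u)-I(y_*)$ and $\CE=\frac12\|\pd_tu\|_{L_2}^2+E(u)$. Testing \eqref{eq:2} with $\pd_tu$ gives
\begin{equation}\label{energy}
\CE'(t)\le-c\|\pd_tu\|_V^2 .
\end{equation}

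Set $\beta=(1-N/p-\alpha)/2$ and fix $\sigma\in(0,\beta)$. The strain rate will belong to
$$\BF=B^\sigma_{1,1}(\R,X)\cap B^{\sigma+\alpha/2}_{1,1}(\R,L_\infty(\Omega))\cap L_2(\R,L_2(\Omega))\subset L_1(\R,X).$$
For an interval $J$, let $\BF(J)$ consist of the functions on $J$ whose extension by zero lies in $\BF$. Define
$$\BS_T=\{u\in W^1_1((0,T),Y)\mid\|u\|_{\BS_T}:=\|u(0)\|_Y+\|\nabla\pd_tu\|_{\BF(0,T)}<\infty\}.$$
Note that $\BS_T\subset C([0,T],Y)$. Write $A_*=W''(F_*)$ and $B_*=\BB(F_*)$. We shall deduce Theorem \ref{thm:main} from the following local result, in which $a_*$ is arbitrary.

\begin{thm}\label{thm:local}
Let $y_*$ be a layered equilibrium and let $T>0$. There is an $r_0>0$ such that, for $\|z\|_Z<r_0$, problem \eqref{eq:2} has exactly one solution $u$ on $[0,T]$. The map $z\mapsto(u,t\pd_tu)$ is of class $C^2$ from this ball into $\BS_T\times\BS_T$, with bounded derivatives, and it vanishes at $0$. Its derivative at $0$ is $z\mapsto(w,t\pd_tw)$, where
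\begin{equation}\label{eq:lin}
\pd_t^2w-\dv(B_*\nabla\pd_tw+A_*\nabla w)=0,\qquad(w,\pd_tw)|_{t=0}=z .
\end{equation}
\end{thm}

\subsection{$L_1$ theory for the linearized equations}
Let $A,B\in X$ be real symmetric tensors and let $c_0,c_1\in\R$. We assume that
\begin{equation}\label{forms}\begin{aligned}
a(v)&:=\int_\Omega(A\nabla v:\nabla\bar v+c_0|v|^2)\dd x\ge c\|v\|_V^2,\\
b(v)&:=\int_\Omega(B\nabla v:\nabla\bar v+c_1|v|^2)\dd x\ge c\|v\|_V^2
\end{aligned}\end{equation}
for $v\in V$, and consider
\begin{equation}\label{eq:3}\left\{\begin{aligned}
&\pd_t^2u+c_1\pd_tu+c_0u-\dv(B\nabla\pd_tu+A\nabla u+H)=f,\\
&(u,\pd_tu)|_{t=0}=z .
\end{aligned}\right.\end{equation}

\begin{thm}\label{thm:evol}
Assume \eqref{forms}. For $z\in Z$, $H\in\BF(\R_+)$ and $f\in L_1(\R_+,L_p)$, problem \eqref{eq:3} has a unique solution in $W^1_{2,\rm loc}([0,\infty),V)$, and
$$\sup_{t\ge0}\|u(t)\|_Y+\|\nabla\pd_tu\|_{\BF(\R_+)}\le C\bigl(\|z\|_Z+\|H\|_{\BF(\R_+)}+\|f\|_{L_1(\R_+,L_p)}\bigr).$$
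\end{thm}

Theorem \ref{thm:evol} in turn rests on the resolvent problem
\begin{equation}\label{eq:res}
(\lambda^2+c_1\lambda+c_0)u-\dv\bigl((\lambda B+A)\nabla u+H\bigr)=f,\qquad u\in V.
\end{equation}
For $\Lambda\ge1$ put $\|g\|_{X_\Lambda}=\Lambda^{\alpha/2}\|g\|_{L_\infty}+[g]_X$. Let
$$\Sigma_\eps=\{\lambda\in\mathbb C\mid|\operatorname{Re}\lambda|<\eps(1+|\operatorname{Im}\lambda|)\}.$$

\begin{thm}\label{thm:res}
Assume \eqref{forms}. There is an $\eps>0$ such that, for $\lambda\in\Sigma_\eps$, $H\in X$ and $f\in L_p$, problem \eqref{eq:res} has a unique solution $u=\CR(\lambda)(H,f)$. With $\Lambda=1+|\lambda|$, it satisfies
\begin{equation}\label{est:res}
\Lambda\|\nabla u\|_{X_\Lambda}\le C\bigl(\|H\|_{X_\Lambda}+\Lambda^{-\beta}\|f\|_{L_p}\bigr).
\end{equation}
The map $\lambda\mapsto\CR(\lambda)\in\mathcal L(X\times L_p,Y)$ is holomorphic on $\Sigma_\eps$.
\end{thm}

Let us explain how these theorems fit together. Since $\nabla u(t)=\nabla u_0+\int_0^t\nabla\pd_tu\dd s$, the strain is controlled by an $L_1$ in time norm of the strain rate. Maximal regularity in $L_1$ goes back to Da Prato and Grisvard \cite{DG}. It was applied to compressible fluids in Lagrange coordinates by Danchin and Tolksdorf \cite{DT} and by Kuo and Shibata \cite{KS}. As in \cite{KS}, we derive it from bounds for the resolvent and its $\lambda$-derivatives, with a Besov index so small that no compatibility condition arises.

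In those works the Besov regularity is spatial. Our coefficients have no such regularity in $x_N$, so we place it on the time variable. Estimate \eqref{est:res} gives an $L_1$ bound for each dyadic block of time frequencies, and the blocks are summed as in Amann \cite{Amann}.

\subsection{Short History}
The older literature on the energy criterion is surveyed by Knops and Wilkes \cite{KW}. Ball and Marsden \cite{BM} showed that a positive second variation need not produce a local minimum in the energy norm. Thus the energy inequality alone does not justify the criterion. Laminates are the basic equilibria in the theory of martensite of Ball and James \cite{BJ}.

For $N=1$, global solutions and their asymptotics were studied by Dafermos \cite{Daf} and by Andrews and Ball \cite{AB}. The stability of phase mixtures was studied by Pego \cite{Pego} and by Friesecke and McLeod \cite{FM}.

For $N\ge2$ and the viscous stress $\nabla\pd_ty$, which is not frame-indifferent, Rybka \cite{Ryb} constructed global solutions and proved the stability of a class of equilibria. See also \cite{FD,KLST}, and Tzavaras \cite{Tz} for time-dependent laminates. For frame-indifferent viscosities, smooth solutions were treated by Potier-Ferry \cite{PF} and by Lewicka and Mucha \cite{LM}. The large data theories in \cite{FK,MR} add a second gradient to the energy, which rules out sharp interfaces.

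\subsection{Notation}
We write $L_q$, $W^m_q$ and $B^s_{1,1}$ for Lebesgue, Sobolev and Besov spaces, and use the same symbols for scalars, vectors and tensors. Functions are complex valued in Sects.~2 and 3. We put $\R_+=(0,\infty)$, $\nabla'=(\pd_1,\dots,\pd_{N-1})$ and $Q_r(x_0)=x_0+Q_r$.

Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition in $t$, and let $\delta_hg=g(\cdot+h)-g$. For $0<s<1$ and any Banach space $\mathcal X$, the expressions
$$\sum_{j\ge0}2^{js}\|\Delta_jg\|_{L_1(\R,\mathcal X)}\quad\text{and}\quad
\|g\|_{L_1(\R,\mathcal X)}+\int_0^1\|\delta_hg\|_{L_1(\R,\mathcal X)}\frac{\dd h}{h^{1+s}}$$
are equivalent norms on $B^s_{1,1}(\R,\mathcal X)$, see \cite{Amann}. The positive constants $c$ and $C$ need not be the same at each occurrence.

\section{Spectral Analysis}

This section is devoted to Theorem \ref{thm:res}. We begin with a local estimate, which says that the tangential derivatives and the normal stress are H\"older continuous in all directions. Estimates of this kind are due to Chipot, Kinderlehrer and Vergara-Caffarelli \cite{CKV}, Li and Nirenberg \cite{LN}, and Dong \cite{Dong}. We follow their method. We include a proof because we need complex coefficients, both boundary conditions, and coercivity in integral form only.

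Let $0\le d\le2$, $D=Q_2\cap\{x_N>-d\}$ and $\Gamma=Q_2\cap\{x_N=-d\}$. We consider two cases. In the Dirichlet case, a function in $W^1_2(D)^N$ is \emph{admissible} if it vanishes on $\Gamma$. In the traction case, all functions in $W^1_2(D)^N$ are admissible. A \emph{test function} is an admissible function vanishing on $\pd D\setminus\Gamma$. We use the same terms on smaller boxes. Set
$$q(v,\varphi)=\int_D(M\nabla v:\nabla\bar\varphi+\mu v\cdot\bar\varphi)\dd x .$$

\begin{lem}\label{lem:loc}
Assume that $\|M\|_{L_\infty}+[M]'_D+\|\mu\|_{L_\infty}\le K_0$, and that $|q(\varphi,\varphi)|\ge K_0^{-1}\|\nabla\varphi\|_{L_2}^2$ for all test functions. Let $v$ be admissible, and suppose that
$$q(v,\varphi)=\int_D(f\cdot\bar\varphi-H:\nabla\bar\varphi)\dd x$$
for all test functions. Then $U=(v,\nabla'v,(M\nabla v+H)e_N)$ satisfies
$$\|U\|_{C^\alpha(D\cap Q_1)}\le CK,\qquad K:=\|v\|_{W^1_2(D)}+\|H\|_{L_\infty(D)}+[H]'_D+\|f\|_{L_p(D)},$$
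where $C$ depends only on $N$, $p$, $\alpha$ and $K_0$.
\end{lem}

\begin{proof}
\emph{Step 1.} Define $M_{NN}\xi=(M(\xi\otimes e_N))e_N$. Insert $\varphi=\zeta(x)e^{ikx_N}\xi$ with $\zeta\in C_0^\infty(D)$ into the lower bound for $q$. Let $k\to\infty$, and then concentrate $\zeta$ at a Lebesgue point. This gives $|M_{NN}\xi\cdot\bar\xi|\ge K_0^{-1}|\xi|^2$ a.e. Hence $|M_{NN}^{-1}|\le C$, and
\begin{equation}\label{recover}
\pd_Nv=M_{NN}^{-1}\bigl\{(M\nabla v+H)e_N-(M(\nabla'v,0)+H)e_N\bigr\}.
\end{equation}
In particular, $|\nabla v|\le C(|U|+K)$.

\emph{Step 2.} Fix $x_0\in D\cap Q_1$. For $r\le r_*\le1$ write $D_r=D\cap Q_r(x_0)$, and let $|g|_r$ be the quadratic mean of $g$ over $D_r$. Let $M^0(x_N)$ and $H^0(x_N)$ be the averages of $M$ and $H$ in $x'$ over $D_r$. On $D_r$ we have $|M-M^0|\le Cr^\alpha$ and $|H-H^0|\le Cr^\alpha K$. Test functions on $D_r$ satisfy $|\varphi|_r\le Cr|\nabla\varphi|_r$. So, if $r_*$ is small, they satisfy
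$$\Bigl|\int_{D_r}M^0\nabla\varphi:\nabla\bar\varphi\dd x\Bigr|\ge(2K_0)^{-1}\|\nabla\varphi\|_{L_2}^2 .$$
By the Lax--Milgram theorem there is a $w$ such that $w-v$ is a test function on $D_r$ and
$$\int_{D_r}(M^0\nabla w+H^0):\nabla\bar\varphi\dd x=0$$
for all test functions on $D_r$. Step 1 applies to $(M^0,H^0,w)$ as well. We claim that $U^0=(\nabla'w,(M^0\nabla w+H^0)e_N)$ satisfies
\begin{equation}\label{frozen}
r\|\nabla U^0\|_{L_\infty(D_{r/2})}\le C|U^0-\ell|_r
\end{equation}
for every constant $\ell=(\ell_1,\dots,\ell_N)\in(\mathbb C^N)^N$.

To prove this we rescale to $r=1$. By difference quotients, each $\pd_jw$ with $j<N$ is a local admissible solution of the homogeneous system with coefficient $M^0$. Unless we are in the Dirichlet case and $\Gamma$ meets $Q_1(x_0)$, the same holds for $\pd_jw-\ell_j$.

In the exceptional case we bound $\ell_j$ instead. By \eqref{recover}, $\pd_Nw$ differs from a function of $x_N$ by $O(|U^0-\ell|)$. Integrating from $\Gamma$, we find a function $G(x_N)$ with $|w-G|_1\le C|U^0-\ell|_1$. For a bump function $\zeta$ on $D_1$ with integral $1$,
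$$\ell_j=\int(\ell_j-\pd_jw)\zeta\dd x-\int(w-G)\pd_j\zeta\dd x\qquad(j<N).$$
Thus $|\ell_j|+|\pd_jw|_1\le C|U^0-\ell|_1$.

In either case, repeated use of Caccioppoli's inequality gives
$$\|(\nabla')^k\nabla w\|_{L_2(D_{3/4})}\le C_k|U^0-\ell|_1\qquad(k\ge1).$$
The equation of $w$ yields
\begin{equation}\label{normal}
\pd_NU^0=\Bigl(\nabla'\pd_Nw,\ -\sum_{j<N}(M^0\pd_j\nabla w)e_j\Bigr).
\end{equation}
So $(\nabla')^kU^0$ and $\pd_N(\nabla')^kU^0$ obey the same $L_2$ bound for all $k\geq1$. Sobolev's inequality, applied separately in $x'$ and in $x_N$, bounds $\nabla'U^0$ in $L_\infty(D_{1/2})$. Finally, $|\pd_NU^0|\le C|\nabla'\nabla w|\le C|\nabla'U^0|$ by \eqref{normal} and \eqref{recover}. This proves \eqref{frozen}.

\emph{Step 3.} Subtract the equations of $v$ and $w$ and test with $v-w$. Since $r|f|_r\le Cr^{1-N/p}\|f\|_{L_p}$, we obtain
$$|\nabla(v-w)|_r\le C\bigl(r^\alpha|\nabla v|_r+r^\alpha K+r|f|_r+r|v|_r\bigr)\le Cr^\alpha(|U|_r+K).$$
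The last two components of $U$ therefore differ from $U^0$ by at most $Cr^\alpha(|U|_r+K)$ in quadratic mean. By Poincar\'e's inequality, the same bound holds for the mean oscillation of the first component $v$. Put $e(r)=\inf_\ell|U-\ell|_r$, the infimum being over constants. From \eqref{frozen}, for $0<\vartheta\le1/2$,
$$e(\vartheta r)\le C\vartheta e(r)+C_\vartheta r^\alpha(|U|_r+K).$$
Fix $\vartheta$ with $C\vartheta\le\vartheta^\alpha/2$. Set $s_j=\vartheta^jr_*$ and $m_J=\max_{j\le J}s_j^{-\alpha}e(s_j)$. Comparing successive mean values gives $|U|_{s_j}\le|U|_{r_*}+Cr_*^\alpha m_J$ for $j\le J$. Hence
$$m_J\le r_*^{-\alpha}e(r_*)+\tfrac12m_J+Cr_*^\alpha m_J+C(|U|_{r_*}+K).$$
We fix $r_*$ with $Cr_*^\alpha\le1/4$ and conclude that $m_J\le CK$, uniformly in $J$ and $x_0$. Campanato's characterization of $C^\alpha$ finishes the proof.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:res}.}
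Put $P_\lambda(u)=\lambda^2\|u\|_{L_2}^2+\lambda b(u)+a(u)$. For $\tau\in\R$ and a small fixed $\eta>0$,
$$\operatorname{Re}\bigl((\eta-i\tau)P_{i\tau}(u)\bigr)=\eta a(u)+\tau^2\bigl(b(u)-\eta\|u\|_{L_2}^2\bigr)\ge c(1+\tau^2)\|u\|_V^2 .$$
Also $\tau^2\|u\|_{L_2}^2\le|P_{i\tau}(u)|+C(1+|\tau|)\|u\|_V^2$. Thus
\begin{equation}\label{lower}
|P_\lambda(u)|\ge c\bigl(\Lambda\|u\|_V^2+\Lambda^2\|u\|_{L_2}^2\bigr)
\end{equation}
on the imaginary axis. For $\lambda\in\Sigma_\eps$ we have
$$|P_\lambda(u)-P_{i\operatorname{Im}\lambda}(u)|\le C\eps(\Lambda\|u\|_V^2+\Lambda^2\|u\|_{L_2}^2).$$
So \eqref{lower} holds on $\Sigma_\eps$ for small $\eps$, and \eqref{eq:res} is uniquely solvable in $V$.

We now localize at the scale $r=\Lambda^{-1/2}$, as in Stewart \cite{St}. Set
$$v=\Lambda u,\qquad M=\Lambda^{-1}(\lambda B+A),\qquad\mu=\Lambda^{-1}(\lambda^2+c_1\lambda+c_0),$$
$$K=\|H\|_{L_\infty}+r^\alpha[H]_X+r^{1-N/p}\|f\|_{L_p}.$$
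Then $\|M\|_X+r^2|\mu|\le C$. By \eqref{lower}, the form $q$ on $\Omega$ with these coefficients satisfies $|q(\varphi,\varphi)|\ge c\,n(\varphi)^2$, where $n(\varphi)=\|\varphi\|_V+r^{-1}\|\varphi\|_{L_2}$.

For $x_0\in\Omega$ and $0<\eta<1$, let $\omega=\exp(-\eta\operatorname{dist}(x,x_0)/r)$. Since $|\nabla\omega|\le\eta\omega/r$, we have
$$|q(\omega v,\omega v)-q(v,\omega^2v)|\le C\eta\,n(\omega v)^2.$$
We fix $\eta$ small and test the equation with $\omega^2v$. This gives
\begin{equation}\label{weighted}
n(\omega v)\le C\bigl(\|\omega H\|_{L_2}+r\|\omega f\|_{L_2}\bigr)\le Cr^{N/2}K .
\end{equation}

In a chart $\phi=\phi_l$, put $J=|\det\nabla\phi|$ and $\Psi=(\nabla\phi)^{-1}$. The function $\tilde v=v\circ\phi$ solves a system of the same type, with
$$\tilde MG=J(M(G\Psi))\Psi^\top,\qquad\tilde H=JH\Psi^\top,\qquad\tilde\mu=J\mu,\qquad\tilde f=Jf .$$
For $\xi_0\in D_l\cap Q_1$ we apply Lemma \ref{lem:loc} to $\xi\mapsto(2/r)\tilde v(\xi_0+r\xi/2)$. Its hypotheses hold uniformly in $\lambda$ and $\xi_0$. By \eqref{weighted} with $x_0=\phi(\xi_0)$, the right side of its estimate is at most $CK$. Hence $\tilde U=(\nabla'\tilde v,(\tilde M\nabla\tilde v+\tilde H)e_N)$ satisfies
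$$|\tilde U(\xi)|\le CK,\qquad|\tilde U(\xi)-\tilde U(\hat\xi)|\le CKr^{-\alpha}|\xi-\hat\xi|^\alpha\qquad(\xi,\hat\xi\in D_l\cap Q_1).$$
By \eqref{recover}, we get $\|\nabla v\|_{L_\infty}\le CK$. We also get, for $x$ and $\hat x$ outside a null set,
\begin{equation}\label{twopoint}\begin{aligned}
|\nabla v(x)-\nabla v(\hat x)|\le{}& CK\bigl(r^{-\alpha}|x-\hat x|^\alpha+|M(x)-M(\hat x)|\bigr)\\
&+C|H(x)-H(\hat x)| .
\end{aligned}\end{equation}
Indeed, two nearby points lie in a common set $\phi_l(Q_1)$, and for distant points the $L_\infty$ bound suffices.

We use \eqref{twopoint} with $x=\phi_k(\xi)$ and $\hat x=\phi_k(\xi+(h,0))$, for any $k$, and obtain $[\nabla v]_X\le Cr^{-\alpha}K$. Thus $\|\nabla v\|_{X_\Lambda}\le Cr^{-\alpha}K$, which is \eqref{est:res}.

Finally, $u_\lambda=\CR(\lambda)(H,f)$ satisfies
$$u_{\lambda'}-u_\lambda=(\lambda'-\lambda)\,\CR(\lambda')\bigl(B\nabla u_\lambda,\,-(\lambda'+\lambda+c_1)u_\lambda\bigr).$$
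Together with \eqref{est:res}, this identity shows that $\CR$ is holomorphic. \qed

\section{$L_1$ maximal regularity}

Before proving Theorem \ref{thm:evol} we record a product estimate. It shows in particular that functions in $\BF$ may be cut off sharply in time.

\begin{lem}\label{lem:prod}
Let $g:\R\to X$ have bounded variation, and put $m(g)=\sup_t\|g(t)\|_X+\Var g$. Then $\|gH\|_\BF\le Cm(g)\|H\|_\BF$. If $g$ is also integrable, then $\|g\|_\BF\le C(m(g)+\|g\|_{L_1(\R,X)})$.
\end{lem}

\begin{proof}
The second assertion follows from $\|\delta_hg\|_{L_1}\le h\Var g$, because $\sigma+\alpha/2<1$.

For the first, the $L_2$ part is clear. Below, norms in space are taken in $X$ or in $L_\infty$. Put $H_h=h^{-1}\int_0^hH(\cdot+s)\dd s$. Then
$$\|H-H_h\|_{L_1}\le\frac1h\int_0^h\|\delta_sH\|_{L_1}\dd s,\qquad\sup_t\|H_h(t)\|\le\Var H_h=\frac1h\|\delta_hH\|_{L_1}.$$
Therefore
\begin{align*}
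\|\delta_h(gH)\|_{L_1}&\le2\|g(H-H_h)\|_{L_1}+h\Var(gH_h)\\
&\le Cm(g)\Bigl(\frac1h\int_0^h\|\delta_sH\|_{L_1}\dd s+\|\delta_hH\|_{L_1}\Bigr).
\end{align*}
Multiply by $h^{-1-\sigma}$ or $h^{-1-\sigma-\alpha/2}$, respectively, integrate over $(0,1)$, and use Fubini's theorem.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm:evol}.}
Uniqueness follows from the energy identity. The function $u-e^{-t}u_0$ has to solve \eqref{eq:3} with data $(0,u_1+u_0)$, with $H+e^{-t}(A-B)\nabla u_0$ in place of $H$, and with $f-(1-c_1+c_0)e^{-t}u_0$ in place of $f$. By Lemma \ref{lem:prod} we may thus assume that $u_0=0$.

Extend $H$ and $f$ by zero to $t<0$. Let $\mathsf f$ be the sum of $f$ and the Dirac mass at $t=0$ with weight $u_1$. Then
$$\|\Delta_j\mathsf f\|_{L_1(\R,L_p)}\le C(\|f\|_{L_1(\R_+,L_p)}+\|u_1\|_{L_p}).$$
Choose standard dyadic cutoffs $\chi_j(\tau)$, equal to $1$ on the support of the symbol of $\Delta_j$ and supported where $1+|\tau|$ is comparable to $2^j$. Set
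$$k_j(t)=\frac1{2\pi}\int_\R e^{i\tau t}\chi_j(\tau)\CR(i\tau)\dd\tau,\qquad u^j=k_j*(\Delta_jH,\Delta_j\mathsf f).$$
Let $\|\cdot\|_j$ be the operator norm from $X\times L_p$, normed by $\|H\|_{X_{2^j}}+2^{-j\beta}\|f\|_{L_p}$, into $Y$, normed by $\|\nabla u\|_{X_{2^j}}$.

We apply Theorem \ref{thm:res} and Cauchy's formula on discs of radius $c2^j$. On the support of $\chi_j$ this gives $\|\pd_\tau^m\CR(i\tau)\|_j\le C2^{-j(1+m)}$ for $m=0,1,2$. Integrating by parts twice, we find
$$\|k_j(t)\|_j+\|k_j'(t)\|_j\le C2^j(1+2^j|t|)^{-2}.$$
Young's inequality now yields
\begin{align*}
&\sum_j2^{j\sigma}\|(\nabla u^j,\nabla\pd_tu^j)\|_{L_1(\R,X_{2^j})}\\
&\qquad\le C\sum_j2^{j\sigma}\|\Delta_jH\|_{L_1(\R,X_{2^j})}+C\sum_j2^{j(\sigma-\beta)}\|\Delta_j\mathsf f\|_{L_1(\R,L_p)} .
\end{align*}
The first sum on the right is equivalent to the sum of the two Besov norms in the definition of $\BF$. The second converges because $\sigma<\beta$. Hence $u=\sum_ju^j$ converges in $W^1_1(\R,Y)$. Since $\Delta_lu^j=0$ for $|l-j|>1$, both Besov norms of $\nabla\pd_tu$ obey the required bound. By construction, $u$ solves the equation in \eqref{eq:3} in the sense of distributions on $\R$, with $\mathsf f$ in place of $f$.

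It remains to check the $L_2$ bound and the initial values. Denote by a superscript $\eps$ the convolution in time with a mollifier supported in $(0,\eps)$. Both $u^\eps$ and $\pd_tu^\eps$ tend to zero in $Y$ as $t\to-\infty$. So the energy identity and \eqref{forms} give
$$\|u^\eps(t)\|_V^2+\int_{-\infty}^t\|\pd_tu^\eps\|_V^2\dd s\le C\int_{-\infty}^t\|H^\eps\|_{L_2}^2\dd s+C\Bigl(\int_{-\infty}^t\|\mathsf f^\eps\|_{L_2}\dd s\Bigr)^2 .$$
Letting $\eps\to0$, we obtain the bound in $L_2(\R,L_2)$, and we see that $u=0$ for $t\le0$. By the equation, $\pd_t^2u-\mathsf f\in L_1(\R,V')$. Hence $\pd_tu$ jumps by $u_1$ at $t=0$, as required. \qed

\section{A proof of Theorem \ref{thm:local}}

The substitution $u=e^{\gamma t}\tilde u$ transforms
\begin{equation}\label{eq:4}
\pd_t^2u-\dv(B_*\nabla\pd_tu+A_*\nabla u+H)=0,\qquad(u,\pd_tu)|_{t=0}=z
\end{equation}
into \eqref{eq:3} for $\tilde u$. The data become $(u_0,u_1-\gamma u_0)$ and $e^{-\gamma t}H$, and the coefficients are
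\begin{equation}\label{shift}
A=A_*+\gamma B_*,\qquad B=B_*,\qquad c_0=\gamma^2,\qquad c_1=2\gamma .
\end{equation}
By \eqref{coercive}, condition \eqref{forms} holds for large $\gamma$. Theorem \ref{thm:evol} and Lemma \ref{lem:prod} show that \eqref{eq:4} has a bounded solution operator $\mathcal T:Z\times\BF(0,T)\to\BS_T$.

\emph{Existence.} Cut off $W$ and $\BB$ outside the compact set fixed before \eqref{coercive}. The spaces $X$ and $W^1_1((0,T),X)$ are Banach algebras, and composition with any smooth function maps their bounded sets into bounded sets. By Taylor's formula, such compositions are $C^\infty$ maps, with derivatives bounded on bounded sets.

For a parameter $\tau$ near $1$, put
$$H_\tau(u)=\tau^2\bigl(W'(F_*+\nabla u)-W'(F_*)\bigr)-A_*\nabla u+\bigl(\tau\BB(F_*+\nabla u)-B_*\bigr)\nabla\pd_tu .$$
By Lemma \ref{lem:prod}, $(\tau,u)\mapsto H_\tau(u)$ is $C^\infty$ from $\R\times\BS_T$ into $\BF(0,T)$, again with derivatives bounded on bounded sets. Moreover, $H_\tau(0)=0$ and $H_1'(0)=0$. Thus, for small $|\tau-1|$ and $\|z\|_Z$, the map
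$$u\mapsto\mathcal T\bigl((u_0,\tau u_1),H_\tau(u)\bigr)$$
is a uniform contraction of a small ball in $\BS_T$. Its fixed point $u^\tau$ depends smoothly on $(\tau,z)$, with bounded derivatives, and $\|u^\tau\|_{\BS_T}\le C\|z\|_Z$. For small $z$, the function $u=u^1$ is a solution of \eqref{eq:2}. Its derivative with respect to $z$ at $0$ is $\mathcal T(\cdot,0)$.

\emph{Regularity in time.} We use Angenent's parameter trick \cite{An}. For $\tau\le1$ close to $1$, the function $t\mapsto u(\tau t)$ has norm at most $C\|z\|_Z$ in $\BS_T$. It satisfies the fixed point equation with parameter $\tau$. Hence $u(\tau t)=u^\tau(t)$ if $r_0$ is small. Differentiating from the left at $\tau=1$ gives
$$t\pd_tu=\pd_\tau u^\tau|_{\tau=1}.$$
This proves the assertions about $t\pd_tu$.

\emph{Uniqueness.} Let $\hat u$ be any solution with the same data, and put $v=\hat u-u$. Testing the difference of the equations with $\pd_tv$ and using \eqref{coercive} for $\hat u$, we get
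$$\frac{\mathrm d}{\mathrm dt}\|\pd_tv\|_{L_2}^2+c\|\pd_tv\|_V^2\le C(1+\|\nabla\pd_tu\|_{L_\infty})^2\|v\|_V^2 .$$
Put $G(t)=\int_0^t\|\pd_tv\|_V^2\dd s$. Since $\|v(t)\|_V^2\le tG(t)$, we have
$$G(t)\le C\int_0^ts\,(1+\|\nabla\pd_tu(s)\|_{L_\infty})^2G(s)\dd s .$$
The weight is integrable, because $\|\nabla\pd_tu(s)\|_{L_\infty}$ is integrable and $s\|\nabla\pd_tu(s)\|_{L_\infty}$ is bounded. Gronwall's lemma gives $v=0$. \qed

\section{A proof of Theorem \ref{thm:main}}

Given $T$, write $\Phi(z)=(u,\pd_tu)(T)$. By Theorem \ref{thm:local}, $\Phi$ is a $C^2$ map from a ball in $Z$ into $Y\times Y\subset Z$, with $\Phi(0)=0$. Its derivative $L=\Phi'(0)$ is the time $T$ map of \eqref{eq:lin}. As long as the iterates $z_k=\Phi^k(z)$ stay in this ball, the solution continues uniquely, and $z_k=(u,\pd_tu)(kT)$.

The flow does not smooth the strain, so interpolation with a stronger norm is not available. The following lemma takes its place.

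\begin{lem}\label{lem:contr}
Assume \eqref{garding}. There are $T,r_1,C_1>0$ such that, for data with $\|z\|_Z,\|\hat z\|_Z\le r_1$ and their solutions $u$ and $\hat u$,
\begin{equation}\label{contr}
\|\Phi(z)-\Phi(\hat z)\|_Z\le\frac12\|z-\hat z\|_Z+C_1\kappa\int_0^T\|u-\hat u\|_{L_2}\dd t .
\end{equation}
\end{lem}

\begin{proof}
Let $w$ solve \eqref{eq:lin}, and let $T\ge2$. On $(0,T)$, the function $\tilde w=e^{\nu t}w$ solves \eqref{eq:3} with $H=0$ and $f=\kappa\tilde w$. The coefficients are those in \eqref{shift} for $\gamma=-\nu$, except that $c_0=\nu^2+\kappa$. For a small fixed $\nu>0$, condition \eqref{forms} follows from \eqref{garding} and \eqref{coercive}. We extend $f$ by zero to $t>T$. Theorem \ref{thm:evol} gives
$$\sup_{[0,T]}\|\tilde w\|_Y+\int_0^T\|\pd_t\tilde w\|_Y\dd t\le C\|z\|_Z+C\kappa e^{\nu T}\int_0^T\|w\|_{L_p}\dd t,$$
with $C$ independent of $T$. So there is a $t_0\in(T-2,T-1)$ such that
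$$\|(w,\pd_tw)(t_0)\|_Z\le Ce^{-\nu T}\|z\|_Z+C\kappa\int_0^T\|w\|_{L_p}\dd t .$$
By the last assertion of Theorem \ref{thm:local}, on an interval of length $2$, we have $\|Lz\|_Z\le C\|(w,\pd_tw)(t_0)\|_Z$. Fix $T$ so large that the resulting coefficient of $\|z\|_Z$ is at most $1/8$.

Next, $\|w\|_{L_p}\le\eta\|w\|_Y+C_\eta\|w\|_{L_2}$ for every $\eta>0$, and $\sup_{[0,T]}\|w\|_Y\le C_T\|z\|_Z$. Choosing $\eta$ small, we obtain
\begin{equation}\label{contr:lin}
\|Lz\|_Z\le\frac14\|z\|_Z+C_1\kappa\int_0^T\|w\|_{L_2}\dd t .
\end{equation}
Now let $w$ have the data $z-\hat z$. By Theorem \ref{thm:local},
$$\|\Phi(z)-\Phi(\hat z)-L(z-\hat z)\|_Z+\|u-\hat u-w\|_{\BS_T}\le Cr_1\|z-\hat z\|_Z .$$
For small $r_1$, this and \eqref{contr:lin} give \eqref{contr}.
\end{proof}

\noindent{\bf Proof of (1).}
With $\kappa=0$ and $\hat z=0$, Lemma \ref{lem:contr} gives $\|z_k\|_Z\le2^{-k}\|z\|_Z$. By Theorem \ref{thm:local}, $\|u(t)\|_Y\le C\|z_k\|_Z$ on $[kT,(k+1)T]$. \qed

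\medskip
\noindent{\bf Proof of (2).}
We use the following result \cite[Theorem 5.1.5]{Henry}. Let $\Phi$ be continuous near $0$ in a real Banach space, with $\Phi(z)=Lz+O(\|z\|^2)$, where the bounded operator $L$ has spectral radius greater than $1$. Then there is an $r>0$ such that some arbitrarily small $z$ have an iterate of norm at least $r$.

Take $T=1$. Since $Y$ is dense in $V$, we may assume that $v\in Y$. For small $\gamma>0$, the forms with the coefficients \eqref{shift} satisfy $a(v)<0$ and $b\ge0$. Let $w$ solve \eqref{eq:lin} with $z=(v,\gamma v)$. Then $\tilde w=e^{-\gamma t}w$ has the data $(v,0)$, and its energy identity gives $a(\tilde w(t))\le a(v)<0$. Hence $\|w(t)\|_V\ge ce^{\gamma t}$, and the spectral radius of $L$ is at least $e^\gamma$. Let $r<r_0$ be as in the quoted result.

Suppose that $y_*$ is stable, and take $\|z\|_Z<\delta\le\eps<r$ as in the definition of stability. By \eqref{energy} and $|E(u)|\le C\|u\|_V^2$, we have $\|\pd_tu(t)\|_{L_2}\le C\eps$ for all $t$. If $z_0,\dots,z_k$ have norm less than $r$, then $\|\pd_tu(k+1)\|_{L_\infty}\le C$ by Theorem \ref{thm:local}. Interpolation gives $\|z_{k+1}\|_Z\le\eps+C\eps^{2/p}$, which is less than $r$ for small $\eps$. So no iterate reaches the norm $r$, a contradiction. \qed

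\medskip
For the rest of the proof we assume \eqref{garding} with $\kappa>0$, and take $T$ from Lemma \ref{lem:contr}. Put $c_2=(2C_1\kappa T)^{-1}$, and let $\|z\|_Z\le r\le r_1$. Then $\sup_{[0,T]}\|u\|_Y\le C_2r$, and \eqref{contr} with $\hat z=0$ shows that
\begin{equation}\label{continue}
\sup_{[0,T]}\|u\|_{L_2}\le c_2r\quad\Longrightarrow\quad\|\Phi(z)\|_Z\le r .
\end{equation}
By induction on $k$, stability is a consequence of the following a priori bound.
\begin{itemize}
\item[$(*)$] For every small $r$ there is a $\delta>0$ such that any solution on any interval $[0,T']$ with $\|z\|_Z<\delta$ and $\sup\|u\|_Y\le C_2r$ satisfies $\sup\|u\|_{L_2}\le c_2r$.
\end{itemize}
We obtain $(*)$ from a Lyapunov--Schmidt reduction, in the manner of Simon \cite{Simon}. We write
$$E'(u)=-\dv(W'(F_*+\nabla u)-W'(F_*))\in V'.$$

\begin{lem}\label{lem:red}
There are a finite dimensional space $\{0\}\ne\CK\subset C_0^\infty(\Omega)^N$, with $L_2$-orthogonal projection $\Pi$, and smooth maps $\xi\mapsto\psi(\xi)\in Y$ and $\xi\mapsto g(\xi)\in\R$ near $0\in\CK$, with the following properties. Both maps vanish at $0$, and
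\begin{equation}\label{def:g}
g(\xi)=E(\psi(\xi))+\tfrac\kappa2\|\Pi\psi(\xi)-\xi\|_{L_2}^2 .
\end{equation}
If $u\in V$ and $\|\nabla u\|_{L_\infty}$ is small, then $\xi=\Pi u$ and $\rho=\|u-\psi(\xi)\|_V$ satisfy
\begin{equation}\label{red}
c\rho^2\le E(u)-g(\xi)\le C\rho^2,\qquad c\rho\le\|E'(u)\|_{V'}\le C\rho,\qquad|\nabla g(\xi)|\le C\rho .
\end{equation}
If $W$ is real analytic near the essential range of $F_*$, then $g$ is real analytic.
\end{lem}

\begin{proof}
The embedding $V\subset L_2$ is compact. So we can choose $\CK$ such that the norm of $1-\Pi:V\to L_2$ is as small as we wish. By \eqref{garding}, the form $a_*(v)+\kappa\|\Pi v\|_{L_2}^2$ is then coercive on $V$. Put
$$E_\xi(u)=E(u)+\tfrac\kappa2\|\Pi u-\xi\|_{L_2}^2.$$
For small $\eps_1$, the second derivative of $E_\xi$ is uniformly bounded and coercive on $V$ at all points of the convex set $\{u\in V\mid\|\nabla u\|_{L_\infty}\le\eps_1\}$.

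Let $\CR(0)$ be the operator of Theorem \ref{thm:res} for $(A,B,c_0,c_1)=(A_*,B_*,\kappa,0)$. For small $\psi\in Y$, the equation $E_\xi'(\psi)=0$ is equivalent to
$$\psi=\CR(0)\bigl(W'(F_*+\nabla\psi)-W'(F_*)-A_*\nabla\psi,\ \kappa(1-\Pi)\psi+\kappa\xi\bigr).$$
Its linearization in $\psi$ at the origin is the identity minus a compact operator on $Y$, because $Y\subset L_p$ is compact. It is injective by coercivity, and hence invertible. The implicit function theorem gives $\psi(\xi)$.

We define $g(\xi)=E_\xi(\psi(\xi))$, so that $\nabla g(\xi)=\kappa(\xi-\Pi\psi(\xi))$. For $\xi=\Pi u$ we have
$$E_\xi(u)=E(u),\qquad E_\xi'(u)=E'(u),\qquad\nabla g(\xi)=\kappa\Pi(u-\psi(\xi)).$$
Taylor's formula for $E_\xi$ on the segment from $\psi(\xi)$ to $u$ now gives \eqref{red}.

If $W$ is analytic, it extends holomorphically to a complex neighbourhood of the compact essential range of $F_*$. Composition with this extension and its derivatives is complex differentiable near $F_*$ in the complex algebra $X$. Hence $\psi$ and $g$ are analytic.
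\end{proof}

By \eqref{def:g} and \eqref{red}, $y_*$ is a weak local minimizer if and only if $g\ge0$ near $0$. If it is a strict one, then $g(\xi)>0$ for small $\xi\ne0$. Indeed, $g(\xi)=0$ forces $\psi(\xi)=0$, and then $\xi=0$.

\medskip
\noindent{\bf Proof of (3).}
Given a small $r$, choose $s>0$ such that $\|\psi(\xi)\|_{L_2}\le c_2r/2$ and $g(\xi)>0$ for $0<|\xi|\le s$. For small $\delta$, we have $|\Pi u_0|<s$ and $\CE(0)<\min_{|\xi|=s}g$. For a solution as in $(*)$, \eqref{red} and \eqref{energy} give
$$g(\Pi u(t))+c\|u(t)-\psi(\Pi u(t))\|_V^2\le\CE(0)\le C\delta^2 .$$
By continuity, $|\Pi u(t)|<s$ for all $t$. Therefore $\|u(t)\|_{L_2}\le c_2r/2+C\delta$, which proves $(*)$. \qed

\medskip
\noindent{\bf Proof of (4).}
\emph{Step 1: a Lyapunov function.} {\L}ojasiewicz's inequality \cite{Loj} states that a real analytic $g$ with $g(0)=0$ satisfies $|g|^{1-\theta}\le C|\nabla g|$ near $0$, for some $\theta\in(0,1/2]$. By \eqref{red}, for small $\|\nabla u\|_{L_\infty}$,
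\begin{equation}\label{loj}
|E(u)|^{1-\theta}\le C\|E'(u)\|_{V'} .
\end{equation}
Consider a solution with small data which stays in this neighbourhood. Following Haraux and Jendoubi \cite{HJ}, put
$$\CH=\CE+\eta\,(E'(u),\pd_tu)_{V'},\qquad \mathcal D=\|\pd_tu\|_V+\|E'(u)\|_{V'} .$$
By \eqref{eq:2}, both $\pd_t^2u+E'(u)$ and $\pd_tE'(u)$ are bounded in $V'$ by $C\|\pd_tu\|_V$. Hence
$$\frac{\mathrm d}{\mathrm dt}(E'(u),\pd_tu)_{V'}\le C\|\pd_tu\|_V^2-\tfrac12\|E'(u)\|_{V'}^2 .$$
The norms $\|\pd_tu\|_{L_2}$ and $\|E'(u)\|_{V'}$ are bounded, and $2(1-\theta)\ge1$. So, for a small fixed $\eta>0$, \eqref{energy} and \eqref{loj} give
\begin{equation}\label{lyap}
\CH'\le-c\mathcal D^2,\qquad|\CH|^{1-\theta}\le C\mathcal D .
\end{equation}
The next two steps parallel the argument of Absil and Kurdyka \cite{AK} for finite dimensional gradient systems.

\emph{Step 2: $y_*$ is not a minimizer.} There are arbitrarily small $\xi$ with $g(\xi)<0$. For the data $z=(\psi(\xi),0)$, we have $\CH(0)=E(\psi(\xi))<0$. Fix a small $r$, put $\eps_*=c_2r$, and suppose that $\|u(t)\|_{L_2}$ never exceeds $\eps_*$. By \eqref{continue}, the solution is global and $\|u(t)\|_Y\le C_2r$. Then $\CH$ is bounded, while \eqref{lyap} gives $\CH'\le-c|\CH(0)|^{2-2\theta}$ for a.e.\ $t$. This contradiction proves the last assertion of (4). In particular, $y_*$ is unstable.

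\emph{Step 3: $y_*$ is a minimizer.} Now $g\ge0$, and so $\|E'(u)\|_{V'}^2\le CE(u)$ by \eqref{red}. Thus $\CH\ge0$ if $\eta$ is small. By \eqref{lyap}, $(\CH^\theta)'\le-c\mathcal D$ while $\CH>0$, and $\mathcal D=0$ after $\CH$ has vanished. Therefore
\begin{equation}\label{length}
\int_0^{T'}\mathcal D\dd t\le C\CH(0)^\theta\le C\|z\|_Z^{2\theta}.
\end{equation}
In particular, $\|u(t)\|_{L_2}\le C\|z\|_Z^{2\theta}$. This proves $(*)$, and hence stability.

\emph{Step 4: convergence.} Write $z(t)=(u,\pd_tu)(t)$. By Step 3, $\|z(kT)\|_Z\le r$ for all $k$, where $r$ is as small as we wish if the data are small. Apply Theorem \ref{thm:local} first at the times $kT$, and then at the times $kT+T/2$. This shows that $\|z(t)\|_Z\le r_1$ for all $t\ge T$, and that $z\in W^1_{1,\rm loc}(\R_+,Z)$.

We apply \eqref{contr} to $z(t+h)$ and $z(t)$, divide by $h$, and let $h\to0$. For a.e.\ $t\ge T$ we get
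$$\|z'(t+T)\|_Z\le\frac12\|z'(t)\|_Z+C\int_t^{t+T}\|\pd_tu\|_{L_2}\dd s .$$
Integrating over bounded intervals and using \eqref{length}, we obtain
$$\int_T^\infty\|z'\|_Z\dd t\le2\int_T^{2T}\|z'\|_Z\dd t+C\int_0^\infty\mathcal D\dd t<\infty .$$
Together with $u\in\BS_T$, this gives $\pd_tu\in L_1(\R_+,Y)$. So $u(t)$ has a limit $u_\infty$ in $Y$. We have $E'(u_\infty)=0$ by \eqref{length}, and then $E(u_\infty)=0$ by \eqref{loj}. \qed

\medskip
\noindent{\bf A proof of Corollary \ref{cor:twin}.}
The last component of $F_1^{-1}y_*$ is a function of $x_N$ whose derivative is $1$ or $\det F_2/\det F_1$. The other components differ from $x'$ by a Lipschitz function of $x_N$. Hence $y_*$ is bi-Lipschitz. It is stress free, and $[F_*]_X=0$.

The map $y_*$ sends the slab onto its image under the matrix $\bar F=(1-|S|)F_1+|S|F_2$, which ranges over a compact subset of $GL_+$. The substitution $\tilde v\mapsto\bar F^\top\tilde v(\bar F\,\cdot)$ reduces Korn's inequality on that image to Korn's inequality on $\Omega$. Thus \eqref{korn} holds uniformly in $S$. So do \eqref{coercive}, and \eqref{garding} with $\kappa=0$.

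In the proofs of Theorems \ref{thm:local}--\ref{thm:res} and Lemma \ref{lem:contr}, the equilibrium enters only through these constants, the norm $\|F_*\|_X$, and a compact set containing the values of $F_*$. Hence the constants in Theorem \ref{thm:main} (1) are independent of $S$. \qed

\section{A proof of Theorem \ref{thm:sharp}}

We construct materials for which antiplane shear obeys a linear equation exactly. On positive definite matrices $C=F^\top F$ we use the smooth coordinates
$$C_{11},\qquad \mathbf s=\frac{(C_{12},C_{13})}{C_{11}},\qquad \hat C=\Bigl(C_{ij}-\frac{C_{1i}C_{1j}}{C_{11}}\Bigr)_{i,j=2,3}.$$
Write $\hat x=(x_2,x_3)$ and let $y_*=(x_1,\hat y(\hat x))$, where $\nabla\hat y^\top\nabla\hat y$ takes finitely many values. Choose a smooth $W_0(\hat C)\ge0$ with a nondegenerate zero at each of these values. Choose a smooth $m(\hat C)>0$ which is constant near each of them. With a positive diagonal $2\times2$ matrix $\mathsf D$, define
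\begin{align*}
W(F)&=\tfrac12(C_{11}-1)^2+\tfrac12m(\hat C)|\mathbf s|^2+W_0(\hat C),\\
\BB(F)\dot F:\dot F&=\dot C_{11}^2+m(\hat C)\,\dot{\mathbf s}\cdot\mathsf D\dot{\mathbf s}+|\dot{\hat C}|^2 ,
\end{align*}
where a dot denotes the derivative in the direction $\dot F$. These functions are frame-indifferent, and \eqref{visc} holds. Moreover, $W(F_*)=0$ and $W''(F_*)G:G\ge c|F_*^\top G+G^\top F_*|^2$. By \eqref{korn}, condition \eqref{garding} holds with $\kappa=0$.

For $y=y_*+w(\hat x,t)e_1$ we have $C_{11}=1$, $\mathbf s=\nabla w$ and $\hat C=\nabla\hat y^\top\nabla\hat y$. So the total stress $\mathsf S$ satisfies
$$\mathsf S:\nabla\varphi=\sum_{j=2,3}m\,(\nabla w+\mathsf D\nabla\pd_tw)_j\,\bigl(\pd_j\varphi_1+\pd_jy\cdot\pd_1\varphi-2\,\pd_jw\,\pd_1\varphi_1\bigr).$$
The terms containing $\pd_1\varphi$ integrate to zero in $x_1$. Thus $y$ solves \eqref{eq:1} whenever $w$ is a finite energy solution of
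\begin{equation}\label{shear}
\pd_t^2w=\dv\bigl(m(\nabla w+\mathsf D\nabla\pd_tw)\bigr)\quad\text{in $\T\times(0,1)$},\qquad w|_{x_3=0,1}=0 .
\end{equation}

\medskip
\noindent{\bf Proof of (1).}
Take $\hat y=\hat x$, $m=1$ and $\mathsf D=\operatorname{diag}(1,2)$. Extend $w$ to $\T^2$ as an odd function of $x_3$. For data $(w_0,0)$, the Fourier coefficient of $w(\cdot,1)$ at $\xi\in\pi\mathbb Z^2$ is that of $w_0$ multiplied by $\mu(\xi)=\omega(1)$, where
$$\omega''+(\xi\cdot\mathsf D\xi)\,\omega'+|\xi|^2\omega=0,\qquad\omega(0)=1,\quad\omega'(0)=0 .$$
We have $|\mu|\le1$. As $\eps\to0$, locally uniformly for $\xi\ne0$,
$$\mu(\xi/\eps)\to\mu_\infty(\xi)=\exp\bigl(-|\xi|^2/(\xi\cdot\mathsf D\xi)\bigr).$$
The function $\xi_3\mu_\infty(\xi)$ is odd in $\xi_3$ and is not a polynomial. So its Fourier transform is not supported at the origin. Hence there is a real $\chi\in C_0^\infty(\R^2\setminus\{0\})$, odd in $x_3$, with
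$$\ell:=(2\pi)^{-2}\int_{\R^2}i\xi_3\,\mu_\infty(\xi)\,\widehat\chi(\xi)\dd\xi\ne0 .$$
For $w_0=\eps\chi(\hat x/\eps)$, the value $\pd_3w(0,1)$ is a Riemann sum which tends to $\ell$ as $\eps\to0$.

Choose small $\eps_j$, decreasing so fast that the functions $\chi(\cdot/\eps_j)$ have disjoint supports, and put
$$w_0=J^{-1/2}\sum_{j=1}^J\eps_j\chi(\hat x/\eps_j).$$
Then $\|\nabla w_0\|_{L_\infty}\le CJ^{-1/2}$, whereas $|\pd_3w(0,1)|\ge J^{1/2}|\ell|/2$. These solutions are smooth, so (1) follows on letting $J\to\infty$. \qed

\medskip
\noindent{\bf Proof of (2).}
Take $\hat y_j=x_j+\frac12\operatorname{dist}(x_j,\mathbb Z)$ for $j=2,3$, and let $\mathsf D$ be the identity. Let $m=3$ at the two values of $\hat C$ with equal diagonal entries, and let $m=1$ at the other two. Then $m$ is a checkerboard, and we use Kellogg's singular solution \cite{Kel}.

Let $(r,\vartheta)$ be polar coordinates at $(\frac12,\frac12)$, with $\vartheta=0$ on the bisector of a quadrant where $m=3$. Define $\Theta$ by $\Theta(\vartheta+\pi)=-\Theta(\vartheta)$ and
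$$\Theta(\vartheta)=\begin{cases}\cos\frac{2\vartheta}3,&|\vartheta|\le\frac\pi4,\\[2pt]
\sqrt3\,\sin\frac{\pi-2\vartheta}3,&|\vartheta-\frac\pi2|\le\frac\pi4.\end{cases}$$
Both $\Theta$ and $m\Theta'$ are continuous, so $\dv(m\nabla(r^{2/3}\Theta))=0$.

Let $h=\zeta(r)r^{2/3}\Theta$, where the smooth cutoff $\zeta$ equals $1$ near $0$ and vanishes for $r\ge1/4$. Since $\zeta$ is radial, $w_1=h-2\dv(m\nabla h)$ is bounded. Let $w$ be the finite energy solution of \eqref{shear} with data $(0,\eps w_1)$. Then $\tilde w=\int_0^\infty e^{-t}w\dd t$ solves
$$\tilde w-2\dv(m\nabla\tilde w)=\eps w_1$$
with zero boundary values, and so $\tilde w=\eps h$. As $\nabla h$ is unbounded, $\nabla w$ cannot be bounded. This proves (2) with $v_1=w_1e_1$. \qed

\end{document}
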